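\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

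\begin{document}
\title[A short derivation of Gibbs measures for the quintic NLS]{A short derivation of Gibbs measures for the 1D focusing quintic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rout and Sohinger showed that the mass-truncated Gibbs measure of the focusing quintic nonlinear Schr\"odinger equation (NLS) on the circle, together with its time-dependent correlation functions, is a limit of bosonic Gibbs states with a three-body interaction. We give a short proof of all their convergence theorems, for bounded, integrable and delta potentials. The free Gibbs state is a mixture of coherent states, and these are approximate eigenvectors of the interaction. The interaction therefore almost commutes with the free state, and one application of Duhamel's formula factorises the interacting state in trace norm. We use no perturbation series for the state, no entropy, no de Finetti or Wigner measures, and no dispersive estimates.
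\end{abstract}
\maketitle

\section{Introduction}

\subsection{The setup}
Let $\Lambda:=\R/\Z$ and $\mfh:=L^2(\Lambda;\C)$, with inner product linear in the second argument. Fix $\kappa>0$. The one-body Hamiltonian $h:=-\Delta+\kappa$ has eigenfunctions $e_k(x):=\e^{2\pi\ii kx}$ and eigenvalues $\lambda_k:=4\pi^2k^2+\kappa$, where $k\in\Z$. We consider two classes of interaction potentials, with no condition on their sign.

\begin{assumption}[Bounded potentials]\label{ass:bounded}
The function $w\in L^\infty(\Lambda)$ is real and even.
\end{assumption}

\begin{assumption}[Unbounded potentials]\label{ass:singular}
The potential $w$ is a finite measure on $\Lambda$. We are given functions $w^\eps$ as in Assumption \ref{ass:bounded} and a constant $M$ such that $\|w^\eps\|_{L^1}\le M$, and $w^\eps\to w$ against continuous test functions as $\eps\to0$.
\end{assumption}

Assumption \ref{ass:singular} contains both unbounded cases of \cite{RS}. One is $w^\eps\to w$ in $L^1(\Lambda)$. The other is $w=c\delta$ with $w^\eps(x)=\eps^{-1}\Phi(x/\eps)$ on $[-\frac12,\frac12)$, where $\Phi\in C_c(\R)$ is real and even and has integral $c$.

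\begin{assumption}[The cut-off]\label{ass:f}
Throughout, $f:[0,\infty)\to[0,1]$ is a Borel function which is continuous almost everywhere, has positive integral, and vanishes on $(K,\infty)$ for some $K<\infty$.
\end{assumption}

\subsubsection*{Notation and conventions}
We write $\|\cdot\|$ for Hilbert space norms and operator norms, and $\|\cdot\|_{\mfS^q}$ for Schatten norms. The symmetric subspace of $\mfh^{\otimes p}$ is $\mfh^{(p)}$, and operators on $\mfh^{(p)}$ are extended by zero to $\mfh^{\otimes p}$. A superscript $\eps$ marks an object built from $w^\eps$, and $w^0:=w$. Solutions of evolution equations are understood in the Duhamel sense.

\subsection{The classical system}
The quintic Hartree equation is
\begin{equation}\label{NLS}
\ii\partial_tu=hu+F(u),\qquad F(u):=V(u)\,u,
\end{equation}
where
\begin{equation*}
V(u):=-\tfrac13\bigl(w*|u|^2\bigr)^2-\tfrac23\,w*\bigl(|u|^2\,(w*|u|^2)\bigr).
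\end{equation*}
For $w=\delta$ we have $F(u)=-|u|^4u$, and \eqref{NLS} is the focusing quintic NLS. The mass and the interaction energy are
\begin{equation*}
\cN(u):=\|u\|^2,\qquad \cW(u):=\frac13\langle u,F(u)\rangle=-\frac13\int\dd x\,\bigl(w*|u|^2\bigr)^2\,|u|^2 .
\end{equation*}
For a bounded operator $\xi$ on $\mfh^{\otimes p}$, let $\Theta(\xi)(u):=\langle u^{\otimes p},\xi u^{\otimes p}\rangle$.

The free field is $\vph:=\sum_k\lambda_k^{-1/2}\omega_ke_k$, where the $\omega_k$ are independent complex Gaussians with density $\pi^{-1}\e^{-|\omega|^2}$. We denote its law on $\mfh$ by $\mu$ and the corresponding expectation by $\E$. A function on $\mfh$ written without an argument is evaluated at $\vph$. The partition function, Gibbs measure, state and correlation functions are
\begin{gather*}
z:=\E\bigl[\e^{-\cW}f(\cN)\bigr],\qquad \dd\nu:=z^{-1}\e^{-\cW}f(\cN)\,\dd\mu,\\
\rho(y):=\int y\,\dd\nu,\qquad \gamma_p:=\int|\vph^{\otimes p}\rangle\langle\vph^{\otimes p}|\,\dd\nu .
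\end{gather*}
The mass $\cN$ is the sum of the exponential variable $|\omega_0|^2/\kappa$ and an independent nonnegative variable whose support contains $0$. Its law is therefore equivalent to Lebesgue measure on $(0,\infty)$. Hence $z>0$, and $f$ is almost surely continuous at $\cN$. For bounded $w$, clearly $z<\infty$. For unbounded $w$ and small $K$, this is shown in Section \ref{sec:classical}.

If $w$ is bounded, then
\begin{equation}\label{VW}
V(u)(x)=\int\dd x'\,\dd x''\,W(x,x',x'')\,|u(x')|^2|u(x'')|^2,\qquad \cW=\tfrac13\Theta(W),
\end{equation}
where $W$ is (multiplication by) the bounded, real, symmetric function obtained by symmetrising $-w(x-x')\,w(x-x'')$. Thus $V(u)$ is real, and $V:\mfh\to L^\infty$ is Lipschitz on bounded sets. Picard iteration and conservation of mass give a continuous global flow $S_t$ for \eqref{NLS} on $\mfh$.

If $w$ is unbounded, $S_t\vph$ denotes the solution of \eqref{NLS} with datum $\vph$ in the class
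\begin{equation}\label{class}
u\in C(\R;\mfh),\qquad I_T(u):=\int_{-T}^T\dd t\,\|u(t)\|_{L^\infty}^4<\infty\quad\text{for all }T>0 .
\end{equation}
We prove its uniqueness and $\nu$-almost sure existence in Proposition \ref{prop:flow}. It is the same flow as in \cite{Bou94,RS}; see Remark \ref{rem:sameflow}. In both cases we set $\Psi^t\Theta(\xi):=\Theta(\xi)\circ S_t$.

\subsection{The quantum system}
Let $w$ be bounded, let $\tau\ge1$, and let $\cF:=\bigoplus_{n\ge0}\mfh^{(n)}$ be the bosonic Fock space. On the sector $\mfh^{(n)}$ we define
\begin{equation}\label{lift}
\cN_\tau:=\frac n\tau,\qquad H_{\tau,0}:=\frac1\tau\sum_{i=1}^nh_i,\qquad \Theta_\tau(\xi):=\frac1{\tau^p}\sum_{\bi}\xi_{\bi}.
\end{equation}
Here $\bi$ runs over the ordered $p$-tuples of distinct elements of $\{1,\dots,n\}$, and $\xi_\bi$ is $\xi$ acting on the variables listed in $\bi$. This is the usual normal-ordered quantisation of $\Theta(\xi)$. The interaction, the Hamiltonian and the time evolution are
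\begin{equation*}
\cW_\tau:=\tfrac13\Theta_\tau(W),\qquad H_\tau:=H_{\tau,0}+\cW_\tau,\qquad \Psi^t_\tau Y:=\e^{\ii t\tau H_\tau}\,Y\,\e^{-\ii t\tau H_\tau}.
\end{equation*}
With $Z_{\tau,0}:=\Tr\e^{-H_{\tau,0}}$, the relative partition function $\cZ_\tau$ and the Gibbs state $\rho_\tau$ are given by
\begin{equation*}
\tilde\rho_\tau(Y):=\frac{\Tr\bigl(Y\e^{-H_\tau}f(\cN_\tau)\bigr)}{Z_{\tau,0}},\qquad \cZ_\tau:=\tilde\rho_\tau(\mathbf 1),\qquad \rho_\tau:=\frac{\tilde\rho_\tau}{\cZ_\tau}.
\end{equation*}
We shall see that $\cZ_\tau>0$ for large $\tau$. The correlation function $\gamma_{\tau,p}$ is the trace-class operator on $\mfh^{(p)}$ with $\Tr(\gamma_{\tau,p}\,\xi)=\rho_\tau(\Theta_\tau(\xi))$ for all bounded $\xi$.

\subsection{Results}

\subsubsection{Time-independent results}

\begin{theorem}[Bounded potentials]\label{thm:A}
Let $w$ satisfy Assumption \ref{ass:bounded}. Then, for every $p\ge1$,
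\begin{equation*}
\lim_{\tau\to\infty}\cZ_\tau=z,\qquad \lim_{\tau\to\infty}\|\gamma_{\tau,p}-\gamma_p\|_{\mfS^1}=0 .
\end{equation*}
\end{theorem}

As in \cite{RS}, unbounded potentials require a small mass cut-off. Below, $c_0>0$ is the absolute constant from Lemma \ref{lem:integrable}.

\begin{theorem}[Unbounded potentials]\label{thm:B}
Suppose that Assumption \ref{ass:singular} holds and that $MK\le c_0$. Then one can choose $\eps_\tau\to0$ so that, for every $p\ge1$,
\begin{equation*}
\lim_{\tau\to\infty}\cZ^{\eps_\tau}_\tau=z,\qquad \lim_{\tau\to\infty}\|\gamma^{\eps_\tau}_{\tau,p}-\gamma_p\|_{\mfS^1}=0 .
\end{equation*}
\end{theorem}

\subsubsection{Time-dependent results}
Given times $t_1,\dots,t_m\in\R$ and bounded operators $\xi^j$ on $\mfh^{\otimes p_j}$, let
\begin{equation}\label{products}
Q_\tau:=\Psi_\tau^{t_1}\Theta_\tau(\xi^1)\cdots\Psi_\tau^{t_m}\Theta_\tau(\xi^m),\qquad
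Q:=\Psi^{t_1}\Theta(\xi^1)\cdots\Psi^{t_m}\Theta(\xi^m).
\end{equation}
We denote by $\Gamma_k$ the set of such data for which $m$ and all $p_j$, $|t_j|$, $\|\xi^j\|$ are at most $k$.

\begin{theorem}[Bounded potentials]\label{thm:C}
Let $w$ satisfy Assumption \ref{ass:bounded}. Then $\rho_\tau(Q_\tau)\to\rho(Q)$ as $\tau\to\infty$, uniformly on each $\Gamma_k$.
\end{theorem}

\begin{theorem}[Unbounded potentials]\label{thm:D}
Suppose that Assumption \ref{ass:singular} holds and that $MK\le c_0$. Then $\eps_\tau$ in Theorem \ref{thm:B} can be chosen so that, in addition, $\rho^{\eps_\tau}_\tau(Q^{\eps_\tau}_\tau)\to\rho(Q)$ as $\tau\to\infty$, uniformly on each $\Gamma_k$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.8--1.10 and 1.12--1.14 of \cite{RS}, where $f$ is smooth. The proof of Theorem \ref{thm:B} uses the condition $MK\le c_0$ only to ensure that the function $G$ in \eqref{G} is integrable. For $w=\delta$ and $\Phi\ge0$, this just says that the limiting measure with sharp cut-off $\chi_{[0,K]}$ is normalisable. In that case Theorem \ref{thm:B} therefore holds up to and including the optimal mass found in \cite{OST}, as in \cite{FR}. As in \cite{FR,RS}, the choice of $\eps_\tau$ is not explicit, and we do not recover the quantitative choices of \cite{LNZ}.
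\end{remark}

\subsection{Previously known results}
Nonlinear Gibbs measures were first derived from quantum Gibbs states by Lewin, Nam, and Rougerie \cite{LNR}, using a variational method. Fr\"ohlich, Knowles, Schlein, and Sohinger introduced a perturbative method in \cite{FKSS17} and treated time-dependent correlations in \cite{FKSS19}.

The theorems above are, up to small changes in the hypotheses, those of Rout and Sohinger \cite{RS}, who had earlier treated the focusing cubic equation \cite{RScubic}. Their proof expands the Gibbs state to all orders, bounds the remainder by the Feynman--Kac formula, and analyses the coefficients using Wick's theorem and graphs. For the dynamics it uses Schwinger--Dyson expansions, a Cauchy theory in $X^{s,b}$ spaces, and Galerkin approximations. There are two later proofs of the time-independent limit for nonnegative $w$. L\"u, Nam, and Zhu \cite{LNZ} use the variational method, with the quantum de Finetti theorem and a Berezin--Lieb inequality. They reach the optimal mass and quantify $\eps_\tau$. Farhat and Rout \cite{FR} keep the expansion, replace the graphs by Wigner measures and an induction, and allow sharp cut-offs. Time-dependent correlations for Hartree equations in two and three dimensions are studied in \cite{NZZ}.

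The work closest in method to ours is that of Liang \cite{Liang1,Liang2} on renormalised models. It also starts from the Glauber--Sudarshan representation \cite{Glauber,Sudarshan} of the free state (Lemma \ref{lem:P} below), and then reaches the interacting state through relative entropy and the Gibbs variational principle. We replace that step by Lemma \ref{lem:factor}, which we have not seen used for this problem. It rests on an inequality of Birman, Koplienko, and Solomyak \cite{BKS} and on the standard device of turning a commutator into a difference by means of a unitary; compare \cite{BK}.

The remaining ingredients adapt known ideas. Lemma \ref{lem:integrable} goes back to \cite{Bou94,LRS}. The propagation of coherent states is due to Hepp \cite{Hepp}, and we prove the version we need by Spohn's iteration \cite{Spohn}. That invariance of $\nu$ follows from the quantum problem was observed in \cite{FKSS19,RS}. Using invariance to obtain space-time bounds on approximate solutions, in place of a deterministic local theory, is an idea found in \cite{BB,BTT}.

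\subsection{Outline of the proof}
Restricted to $\cN_\tau\le K$, the free state equals $\E\,|\psi_\tau\rangle\langle\psi_\tau|$ for a random truncated coherent state $\psi_\tau$. A variance computation gives $\Theta_\tau(\xi)\psi_\tau\approx\Theta(\xi)\psi_\tau$. In particular, $\psi_\tau$ is an approximate eigenvector of $\cW_\tau$, so $\cW_\tau$ almost commutes with the free state. From this we deduce
\begin{equation*}
Z_{\tau,0}^{-1}\,\e^{-H_\tau}\approx Z_{\tau,0}^{-1}\,\e^{-H_{\tau,0}}\e^{-\cW_\tau}\approx\E\bigl[\e^{-\cW}\,|\psi_\tau\rangle\langle\psi_\tau|\bigr]
\end{equation*}
in trace norm, which gives Theorem \ref{thm:A}. The vector $\psi_\tau$ is also an approximate eigenvector of the time-evolved observables, and hence of their products. This gives Theorem \ref{thm:C}. The limit $\eps\to0$ is purely classical, and follows from dominated convergence and Gronwall's inequality in $L^2$.

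\subsection{Structure of the paper}
Section \ref{sec:classical} collects two classical estimates, which are needed only for unbounded potentials. Theorem \ref{thm:A} is proved in Section \ref{sec:bounded}, which can be read on its own. Section \ref{sec:unbounded} contains the proof of Theorem \ref{thm:B}, and Section \ref{sec:time} those of Theorems \ref{thm:C} and \ref{thm:D}. Appendix \ref{sec:app} treats the second model considered in \cite{RS}.

\section{Estimates for the quintic Hartree equation \eqref{NLS}}\label{sec:classical}
In this section, Assumption \ref{ass:singular} is in force.

\begin{lemma}\label{lem:nonlinearity}
For $\eps\ge0$ and $u,v\in L^\infty(\Lambda)$, the following hold.
\begin{itemize}
\item[(i)] $|\cW^\eps(u)|\le\frac13M^2\|u\|_{L^6}^6$.
\item[(ii)] $\|F^\eps(u)-F^\eps(v)\|\le5M^2\bigl(\|u\|_{L^\infty}^4+\|v\|_{L^\infty}^4\bigr)\|u-v\|$.
\item[(iii)] If $u$ is continuous, then $F^\eps(u)\to F(u)$ in $\mfh$ and $\cW^\eps(u)\to\cW(u)$ as $\eps\to0$.
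\end{itemize}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{sigma}
F^\eps(u)(x)=\int_{\Lambda^2}\sigma^\eps(\dd a\,\dd b)\,|u(x+a)|^2\,|u(x+b)|^2\,u(x),
\end{equation}
where $\int g\,\dd\sigma^\eps:=-\frac13\iint\bigl[g(a,b)+2g(a,a+b)\bigr]w^\eps(\dd a)\,w^\eps(\dd b)$. The measures $\sigma^\eps$ have total variation at most $M^2$. Their Fourier coefficients converge to those of $\sigma^0$, so $\sigma^\eps\to\sigma^0$ against continuous functions. Now (i) follows from H\"older's inequality in $x$, and (ii) follows by changing the five factors in \eqref{sigma} one at a time. For continuous $u$, the right-hand side of \eqref{sigma} converges for each $x$ and is uniformly bounded. This gives (iii).
\end{proof}

By (i), all the weights $\e^{-\cW^\eps}f(\cN)$ are dominated by
\begin{equation}\label{G}
G:=\exp\bigl(\tfrac13M^2\|\vph\|_{L^6}^6\bigr)\,\chi_{\{\cN\le K\}}.
\end{equation}
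The field $\vph$ is Gaussian and $\E|\vph(x)-\vph(x')|^2\le C|x-x'|$. By Kolmogorov's criterion, $\vph$ is almost surely continuous and $\|\vph\|_{L^\infty}$ has moments of all orders.

\begin{lemma}\label{lem:integrable}
There is an absolute constant $c_0>0$ such that $MK\le c_0$ implies $\E\bigl[(1+\|\vph\|_{L^\infty}^4)\,G\bigr]<\infty$.
\end{lemma}

\begin{proof}
For large $r$, let $N$ be the largest integer with $(2N+1)^{1/3}K^{1/2}\le r/2$. Suppose that $\cN\le K$ and $\|\vph\|_{L^6}>r$. By Bernstein's inequality, the frequencies $|k|\le N$ of $\vph$ contribute at most $r/2$ to this norm. The embedding $H^{1/3}\subset L^6$, applied to the other frequencies, gives
\begin{equation*}
X:=\sum_{|k|>N}(N/|k|)^{4/3}\,|\omega_k|^2\ge c\,N^{4/3}r^2 .
\end{equation*}
On the other hand, $\E\,\e^{X/2}=\prod_{|k|>N}\bigl(1-\frac12(N/|k|)^{4/3}\bigr)^{-1}\le\e^{6N}$. Since $N$ is comparable to $r^3K^{-3/2}$, Markov's inequality yields
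\begin{equation*}
\mu\bigl(\cN\le K,\ \|\vph\|_{L^6}>r\bigr)\le\exp\bigl(-c'r^6/K^2\bigr)
\end{equation*}
for large $r$, with an absolute constant $c'>0$. Hence $\E\,G^2<\infty$ when $\frac23M^2K^2<c'$, and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\section{The time-independent problem for bounded potentials. Proof of Theorem \ref{thm:A}}\label{sec:bounded}

\subsection{Almost commuting exponentials}
We need the Birman--Koplienko--Solomyak inequality \cite{BKS}; see also \cite{Ando}. We recall its short proof.

\begin{lemma}\label{lem:BKS}
If $X,Y\ge0$ are trace class and $0<s<1$, then $\|X^s-Y^s\|_{\mfS^{1/s}}\le\|X-Y\|_{\mfS^1}^s$.
\end{lemma}

\begin{proof}
Let $q:=1/s$ and $Z:=Y+(X-Y)_+$, so that $Z\ge X$ and $Z\ge Y$. Since $x\mapsto x^s$ is operator monotone, $Z^s-Y^s$ is nonnegative and dominates $X^s-Y^s$. We use the min-max principle, and then the inequality $\Tr a^q+\Tr b^q\le\Tr(a+b)^q$ for $a,b\ge0$ \cite{McCarthy}, to obtain
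\begin{equation*}
\Tr(X^s-Y^s)_+^q\le\Tr(Z^s-Y^s)^q\le\Tr Z-\Tr Y=\Tr(X-Y)_+ .
\end{equation*}
Now exchange $X$ and $Y$ and add the two bounds.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $A$ and $B$ be self-adjoint, with $\Tr\e^{-A}\le1$ and $\|B\|\le\beta$. Suppose that $\|[B,\e^{-A}]\|_{\mfS^1}\le\eta$ for some $\eta\in(0,1/\e]$. Then
\begin{equation*}
\bigl\|\e^{-A-B}-\e^{-A}\e^{-B}\bigr\|_{\mfS^1}\le\e^{\beta}(1+\beta^2)\,|\log\eta|^{-1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $D:=\e^{-A}$. The function $s\mapsto\e^{-(1-s)(A+B)}D^s\e^{-sB}$ is strongly continuous on $[0,1]$ and differentiable on $(0,1)$. Integrating its derivative gives
\begin{equation*}
\e^{-A}\e^{-B}-\e^{-A-B}=\int_0^1\dd s\;\e^{-(1-s)(A+B)}\,[B,D^s]\,\e^{-sB}.
\end{equation*}
By the min-max principle, $\Tr\e^{-A-B}\le\e^\beta$. H\"older's inequality for Schatten norms, with exponents $\frac1{1-s}$, $\frac1s$ and $\infty$, therefore gives
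\begin{equation}\label{holder}
\bigl\|\e^{-A-B}-\e^{-A}\e^{-B}\bigr\|_{\mfS^1}\le\e^\beta\int_0^1\dd s\,\|[B,D^s]\|_{\mfS^{1/s}}.
\end{equation}
Let $U:=\e^{\ii\theta B}$ with $0<\theta\le1$. Differentiation in $\theta$ shows that $\|UDU^*-D\|_{\mfS^1}\le\eta$. By Lemma \ref{lem:BKS},
\begin{equation*}
\|[U,D^s]\|_{\mfS^{1/s}}=\|(UDU^*)^s-D^s\|_{\mfS^{1/s}}\le\eta^s .
\end{equation*}
Since $\|U-\mathbf 1-\ii\theta B\|\le\theta^2\beta^2/2$ and $\|D^s\|_{\mfS^{1/s}}\le1$, it follows that
\begin{equation*}
\|[B,D^s]\|_{\mfS^{1/s}}\le\theta^{-1}\eta^s+\theta\beta^2 .
\end{equation*}
We insert this into \eqref{holder}, use $\int_0^1\dd s\,\eta^s\le|\log\eta|^{-1}$, and take $\theta=|\log\eta|^{-1/2}$.
\end{proof}

\subsection{Coherent states}
For $u\in\mfh$, consider the unit vector
\begin{equation*}
\Omega_\tau(u):=\e^{-\tau\|u\|^2/2}\bigoplus_{n\ge0}\frac{\tau^{n/2}}{\sqrt{n!}}\,u^{\otimes n}\in\cF .
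\end{equation*}
In this state, the particle number $\tau\cN_\tau$ has the Poisson distribution with mean $\tau\|u\|^2$. We take for $u$ the random field
\begin{equation*}
u_\tau:=\sum_{k\in\Z}\frac{\omega_k}{\sqrt{\tau(\e^{\lambda_k/\tau}-1)}}\,e_k .
\end{equation*}
As $\tau\to\infty$, the number $\tau(\e^{\lambda_k/\tau}-1)$ tends to $\lambda_k$ from above. Hence $\|u_\tau\|\le\|\vph\|$ and $u_\tau\to\vph$ in $\mfh$, for every realisation $\vph\in\mfh$.

\begin{lemma}\label{lem:P}
We have $Z_{\tau,0}^{-1}\,\e^{-H_{\tau,0}}=\E\,|\Omega_\tau(u_\tau)\rangle\langle\Omega_\tau(u_\tau)|$.
\end{lemma}

\begin{proof}
The variables $\zeta_k:=\sqrt\tau\,\langle e_k,u_\tau\rangle$ are independent, with densities $\frac{a_k}\pi\e^{-a_k|\zeta|^2}$, where $a_k:=\e^{\lambda_k/\tau}-1$. The matrix element of the right-hand side between the basis vectors with occupation numbers $(n_k)$ and $(n_k')$ is
\begin{equation*}
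\prod_k\E\Biggl[\frac{\e^{-|\zeta_k|^2}\,\zeta_k^{n_k}\,\bar\zeta_k^{\,n_k'}}{\sqrt{n_k!\,n_k'!}}\Biggr]
=\prod_k\frac{\delta_{n_kn_k'}\,a_k}{(1+a_k)^{n_k+1}}
=\prod_k\delta_{n_kn_k'}\bigl(1-\e^{-\lambda_k/\tau}\bigr)\e^{-n_k\lambda_k/\tau}.
\end{equation*}
The infinite product commutes with $\E$ because each factor has modulus at most one. The last expression is the matrix element of the left-hand side.
\end{proof}

Every operator in the theorems preserves the particle number, and $f$ vanishes on $(K,\infty)$. We may therefore work on the subspace $\cF_\tau:=\bigoplus_{n\le K\tau}\mfh^{(n)}$, on which $\|\Theta_\tau(\xi)\|\le K^p\|\xi\|$ by \eqref{lift}. Let $\psi_\tau$ be the orthogonal projection of $\Omega_\tau(u_\tau)$ onto $\cF_\tau$. Note that $\|\psi_\tau\|\le1$.

\begin{lemma}\label{lem:eigen}
For every $\vph\in\mfh$ and $p\ge1$,
\begin{equation*}
\lim_{\tau\to\infty}\ \sup_{\|\xi\|\le1}\bigl\|\bigl(\Theta_\tau(\xi)-\Theta(\xi)(\vph)\bigr)\psi_\tau\bigr\|=0,
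\end{equation*}
where $\xi$ ranges over operators on $\mfh^{\otimes p}$.
\end{lemma}

\begin{proof}
Write $\Omega:=\Omega_\tau(u_\tau)$. For any $p$ and $\xi$, \eqref{lift} gives
\begin{equation*}
\langle\Omega,\Theta_\tau(\xi)\Omega\rangle=\e^{-\tau\|u_\tau\|^2}\sum_{n\ge p}\frac{(\tau\|u_\tau\|^2)^{n-p}}{(n-p)!}\,\Theta(\xi)(u_\tau)=\Theta(\xi)(u_\tau).
\end{equation*}
Applying this to $\xi$ and to $\xi^*\otimes\xi$, we find
\begin{equation}\label{variance}
\bigl\|\bigl(\Theta_\tau(\xi)-\Theta(\xi)(u_\tau)\bigr)\Omega\bigr\|^2=\bigl\langle\Omega,\bigl(\Theta_\tau(\xi^*)\Theta_\tau(\xi)-\Theta_\tau(\xi^*\otimes\xi)\bigr)\Omega\bigr\rangle .
\end{equation}
On $\mfh^{(n)}$, the operator on the right is $\tau^{-2p}\sum\xi^*_\bi\xi_\bj$, summed over the pairs $\bi,\bj$ that share an index. There are at most $p^2n^{2p-1}$ such pairs. For $\|\xi\|\le1$, the quantity \eqref{variance} is thus at most $p^2\tau^{-1}\langle\Omega,\cN_\tau^{2p-1}\Omega\rangle$. This is $O(\tau^{-1})$, because $\tau\cN_\tau$ is Poisson with mean at most $\tau\|\vph\|^2$. To conclude, project onto $\cF_\tau$ and use $|\Theta(\xi)(u_\tau)-\Theta(\xi)(\vph)|\le2p\|\vph\|^{2p-1}\|u_\tau-\vph\|$.
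\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
The next proposition will also serve in the time-dependent problem.

\begin{proposition}\label{prop:main}
Let $w$ satisfy Assumption \ref{ass:bounded}. Then $\cZ_\tau\to z$. Moreover, let $Y_\tau$ be operators on $\cF_\tau$ and let $y_\tau$ be random variables, with $\|Y_\tau\|\le C$ and $|y_\tau|\le C(1+\cN)^C$ for some constant $C$. If
\begin{equation}\label{approx}
\|(Y_\tau-y_\tau)\psi_\tau\|\to0\quad\text{almost surely},
\end{equation}
then $\rho_\tau(Y_\tau)-\rho(y_\tau)\to0$.
\end{proposition}

\begin{proof}
On $\cF_\tau$, let $A:=H_{\tau,0}+\log Z_{\tau,0}$ and $B:=\cW_\tau$. Then $\|B\|\le\beta:=\frac13K^3\|W\|$, and Lemma \ref{lem:P} gives $\e^{-A}=\E\,|\psi_\tau\rangle\langle\psi_\tau|$. By Lemma \ref{lem:eigen} with $\xi$ a multiple of $W$,
\begin{equation*}
r_\tau:=\|(B-\cW)\psi_\tau\|\to0
\end{equation*}
for every $\vph$. Also, $r_\tau\le\beta+\frac13\|W\|\cN^3$, which is integrable. Since $\cW$ is a real number for each $\vph$, dominated convergence gives
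\begin{equation*}
\|[B,\e^{-A}]\|_{\mfS^1}\le\E\,\bigl\|\bigl[B-\cW,|\psi_\tau\rangle\langle\psi_\tau|\bigr]\bigr\|_{\mfS^1}\le2\,\E\,r_\tau\to0 .
\end{equation*}
Lemma \ref{lem:factor} now shows that
\begin{equation*}
\tilde\rho_\tau(Y_\tau)=\Tr\bigl(f(\cN_\tau)Y_\tau\,\e^{-A}\e^{-B}\bigr)+o(1)=\E\,\bigl\langle\e^{-B}\psi_\tau,f(\cN_\tau)Y_\tau\psi_\tau\bigr\rangle+o(1).
\end{equation*}

By the spectral theorem, $\|(\e^{-B}-\e^{-\cW})\psi_\tau\|\le\e^{\beta+|\cW|}r_\tau\to0$. In the state $\Omega_\tau(u_\tau)$, the observable $\cN_\tau$ has mean $\|u_\tau\|^2\to\cN$ and variance $\|u_\tau\|^2/\tau\to0$. Hence $\langle\psi_\tau,f(\cN_\tau)\psi_\tau\rangle\to f(\cN)$ almost surely. Together with \eqref{approx}, these two facts give
\begin{equation*}
\bigl\langle\e^{-B}\psi_\tau,f(\cN_\tau)Y_\tau\psi_\tau\bigr\rangle-y_\tau\,\e^{-\cW}f(\cN)\to0\quad\text{almost surely}.
\end{equation*}
Both terms are bounded uniformly in $\tau$ and $\vph$, so $\tilde\rho_\tau(Y_\tau)-z\rho(y_\tau)\to0$. The choice $Y_\tau=\mathbf 1$, $y_\tau=1$ gives $\cZ_\tau\to z>0$, and the second claim follows on dividing by $\cZ_\tau$.
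\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Only the second limit remains to be shown. By duality, there are operators $\xi_\tau$ with $\|\xi_\tau\|\le1$ and
\begin{equation*}
\|\gamma_{\tau,p}-\gamma_p\|_{\mfS^1}=\rho_\tau(\Theta_\tau(\xi_\tau))-\rho(\Theta(\xi_\tau)).
\end{equation*}
The right-hand side tends to zero by Lemma \ref{lem:eigen} and Proposition \ref{prop:main}.
\end{proof}

\section{The time-independent problem for unbounded potentials. Proof of Theorem \ref{thm:B}}\label{sec:unbounded}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:nonlinearity}, $\e^{-\cW^\eps}f(\cN)$ converges almost surely to $\e^{-\cW}f(\cN)$ and is dominated by $G$. By Lemma \ref{lem:integrable}, it converges in $L^1(\mu)$. Therefore, with $\|\cdot\|_{\mathrm{TV}}$ the total variation norm,
\begin{equation}\label{TV}
z^\eps\to z,\qquad\|\nu^\eps-\nu\|_{\mathrm{TV}}\to0,\qquad \dd\nu^\eps\le C\,G\,\dd\mu\quad\text{for small }\eps\ge0 .
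\end{equation}
In particular, $\|\gamma_p^\eps-\gamma_p\|_{\mfS^1}\le K^p\|\nu^\eps-\nu\|_{\mathrm{TV}}\to0$. Let
\begin{equation*}
\Delta_k(\tau,\eps):=|\cZ^\eps_\tau-z|+\max_{p\le k}\|\gamma^\eps_{\tau,p}-\gamma_p\|_{\mfS^1}.
\end{equation*}
Applying Theorem \ref{thm:A} to each $w^\eps$, we get
\begin{equation}\label{double}
\lim_{\eps\to0}\,\limsup_{\tau\to\infty}\Delta_k(\tau,\eps)=0\quad\text{for every }k .
\end{equation}
Choose $0<\eps(k)\le1/k$ and $\tau_k\uparrow\infty$ such that $\Delta_k(\tau,\eps(k))\le1/k$ for all $\tau\ge\tau_k$. Set $\eps_\tau:=\eps(k)$ for $\tau_k\le\tau<\tau_{k+1}$. Since $\Delta_k$ is nondecreasing in $k$, we have $\Delta_k(\tau,\eps_\tau)\to0$ for every $k$.
\end{proof}

\section{The time-dependent problem. Proofs of Theorems \ref{thm:C} and \ref{thm:D}}\label{sec:time}

\subsection{Bounded potentials. Proof of Theorem \ref{thm:C}}
Let $w$ satisfy Assumption \ref{ass:bounded}. We first extend Lemma \ref{lem:eigen} to all times.

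\begin{lemma}\label{lem:propagation}
For every $\vph\in\mfh$, $p\ge1$ and $T\ge0$,
\begin{equation*}
d_p(T):=\limsup_{\tau\to\infty}\ \sup_{|t|\le T}\ \sup_{\|\xi\|\le1}\bigl\|\bigl(\Psi^t_\tau\Theta_\tau(\xi)-\Theta(\xi)(S_t\vph)\bigr)\psi_\tau\bigr\|=0 .
\end{equation*}
\end{lemma}

\begin{proof}
For $\xi$ acting on $\mfh^{\otimes p}$, define
\begin{equation*}
\xi(t):=(\e^{\ii th})^{\otimes p}\,\xi\,(\e^{-\ii th})^{\otimes p},\qquad L\xi:=\ii\sum_{j=1}^p\bigl[W_{(j,p+1,p+2)},\,\xi\otimes\mathbf 1\otimes\mathbf 1\bigr].
\end{equation*}
Then $L\xi$ acts on $\mfh^{\otimes(p+2)}$ and $\|L\xi\|\le2p\|W\|\|\xi\|$.

On $\mfh^{(n)}$ we have $\ii\tau[\cW_\tau,\Theta_\tau(\xi)]=\frac\ii3\tau^{-p-2}\sum_{\bi,\bj}[W_\bj,\xi_\bi]$, where $\bi$ is a $p$-tuple and $\bj$ is a triple. Disjoint pairs contribute nothing. Since $W$ is symmetric, the pairs with exactly one common index contribute $\Theta_\tau(L\xi)$. At most $3p^2n^{p+1}$ pairs remain. Thus, on $\cF_\tau$,
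\begin{equation}\label{commutator}
\bigl\|\ii\tau[\cW_\tau,\Theta_\tau(\xi)]-\Theta_\tau(L\xi)\bigr\|\le2p^2K^{p+1}\|W\|\|\xi\|\,\tau^{-1}.
\end{equation}

The operator $\Psi^s_\tau\Theta_\tau(\xi(t-s))$ is the conjugate of $\Theta_\tau(\xi(t))$ by $\e^{\ii s\tau H_\tau}\e^{-\ii s\tau H_{\tau,0}}$. As $\cW_\tau$ is bounded on $\cF_\tau$, it is strongly differentiable in $s$, with derivative $\Psi^s_\tau\bigl(\ii\tau[\cW_\tau,\Theta_\tau(\xi(t-s))]\bigr)$. By \eqref{commutator},
\begin{equation}\label{qDuhamel}
\Psi^t_\tau\Theta_\tau(\xi)=\Psi^{t_0}_\tau\Theta_\tau(\xi(t-t_0))+\int_{t_0}^t\dd s\,\Psi^s_\tau\Theta_\tau\bigl(L(\xi(t-s))\bigr)+O(\tau^{-1})
\end{equation}
in operator norm, uniformly for $\|\xi\|\le1$ and bounded times.

Similarly, let $u:=S_s\vph$. By \eqref{NLS} and \eqref{VW}, the function $\Theta(\xi(t-s))(u)=\Theta(\xi(t))(\e^{\ii sh}u)$ has $s$-derivative
\begin{equation*}
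\ii\sum_{j=1}^p\bigl\langle u^{\otimes p},[V(u)_j,\xi(t-s)]\,u^{\otimes p}\bigr\rangle=\Theta\bigl(L(\xi(t-s))\bigr)(u).
\end{equation*}
So \eqref{qDuhamel} also holds for $\Psi^t\Theta$, without the error term.

We subtract the two identities, taken with $t_0=\pm T_0$, and apply the difference to $\psi_\tau$. The norms in the definition of $d_p$ are at most $2R^p$, where $R:=\max(K,\|\vph\|^2)$. Fatou's lemma therefore gives
\begin{equation*}
d_p(T)\le d_p(T_0)+2p\|W\|\int_{T_0}^T\dd s\,d_{p+2}(s)\qquad(0\le T_0\le T).
\end{equation*}
Suppose that $d_p(T_0)=0$ for all $p$. Iterating $\ell$ times, we obtain
\begin{align*}
d_p(T)&\le2R^{p+2\ell}\,\bigl(2\|W\|(T-T_0)\bigr)^\ell\;\frac{p(p+2)\cdots(p+2\ell-2)}{\ell!}\\
&\le2(2R)^p\bigl(8R^2\|W\|(T-T_0)\bigr)^\ell,
\end{align*}
because the fraction is at most $2^\ell\binom{p+\ell-1}{\ell}\le2^{p+2\ell}$. Hence $d_p(T)=0$ for all $p$ whenever $8R^2\|W\|(T-T_0)<1$. Lemma \ref{lem:eigen} lets us start from $T_0=0$, and any $T$ is reached in finitely many steps.
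\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
To obtain uniformity, we let the data in $\Gamma_k$ depend arbitrarily on $\tau$. Write the products \eqref{products} as $Q_\tau=Y_1\cdots Y_m$ and $Q=y_1\cdots y_m$. Then $\|Y_j\|\le kK^{p_j}$ on $\cF_\tau$, $|y_j|\le k\cN^{p_j}$, and
\begin{equation*}
(Q_\tau-Q)\psi_\tau=\sum_{j=1}^my_{j+1}\cdots y_m\;Y_1\cdots Y_{j-1}\,(Y_j-y_j)\psi_\tau .
\end{equation*}
This tends to zero by Lemma \ref{lem:propagation}, so Proposition \ref{prop:main} applies.
\end{proof}

\begin{corollary}\label{cor:invariance}
For bounded $w$, the flow $S_t$ preserves $\nu$.
\end{corollary}

\begin{proof}
Since $\rho_\tau\circ\Psi^t_\tau=\rho_\tau$, Theorem \ref{thm:C} shows that each $\Theta(\xi)$ has the same integral under $\nu$ and $(S_t)_*\nu$. This covers every monomial in the Fourier coefficients and their conjugates that has equally many factors of each kind. The other monomials have integral zero, because both measures are invariant under $u\mapsto\e^{\ii\theta}u$. Both measures have bounded support, so these moments determine their finite-dimensional marginals, and hence the measures themselves.
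\end{proof}

\subsection{Unbounded potentials. Proof of Theorem \ref{thm:D}}
We now suppose that Assumption \ref{ass:singular} holds and that $MK\le c_0$. A single estimate constructs the limiting flow and shows that $S^\eps_t$ converges to it.

\begin{proposition}\label{prop:flow}
For $\nu$-almost every $\vph$, equation \eqref{NLS} has exactly one solution $S_t\vph$ in the class \eqref{class} with datum $\vph$. For every $T>0$, we have $\sup_{|t|\le T}\|S^\eps_t\vph-S_t\vph\|\to0$ in $\nu$-probability as $\eps\to0$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:nonlinearity} (ii) and Gronwall's inequality. For $\eps>0$ and $\eps'\ge0$, let
\begin{equation*}
u^\eps(t):=S^\eps_t\vph,\qquad J^{\eps,\eps'}:=\int_{-T}^T\dd t\,\bigl\|F^\eps(u^\eps(t))-F^{\eps'}(u^\eps(t))\bigr\| .
\end{equation*}
By Corollary \ref{cor:invariance} and \eqref{TV}, we have for small $\eps$
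\begin{align*}
\int I_T(u^\eps)\,\dd\nu^\eps&\le CT\,\E\bigl[G\,\|\vph\|_{L^\infty}^4\bigr],\\
\int J^{\eps,\eps'}\,\dd\nu^\eps&\le CT\,\E\bigl[G\,\|F^\eps(\vph)-F^{\eps'}(\vph)\|\bigr].
\end{align*}
The first expectation is finite by Lemma \ref{lem:integrable}. The second tends to zero as $\eps,\eps'\to0$ by Lemma \ref{lem:nonlinearity}, since its integrand is dominated by a multiple of $G\|\vph\|_{L^\infty}^4$. We use Markov's inequality, and then pass from $\nu^\eps$ to $\nu$ by \eqref{TV}. This gives, for all $r>0$,
\begin{equation}\label{tight}
\limsup_{\eps\to0}\nu\bigl(I_T(u^\eps)>r\bigr)\le\frac{CT}r,\qquad \lim_{\eps,\eps'\to0}\nu\bigl(J^{\eps,\eps'}>r\bigr)=0 .
\end{equation}

For $\eps,\eps'>0$, Duhamel's formula, Lemma \ref{lem:nonlinearity} (ii) and Gronwall's inequality give
\begin{equation*}
\sup_{|t|\le T}\|u^\eps(t)-u^{\eps'}(t)\|\le J^{\eps,\eps'}\exp\Bigl(5M^2\bigl(I_T(u^\eps)+I_T(u^{\eps'})\bigr)\Bigr).
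\end{equation*}
By \eqref{tight}, $u^\eps$ is Cauchy in $\nu$-probability in $C([-T,T];\mfh)$, for every $T$. Let $u\in C(\R;\mfh)$ be its limit.

The $L^\infty$ norm is lower semicontinuous on $\mfh$. Along an almost surely convergent subsequence, Fatou's lemma thus gives $I_T(u)\le\liminf I_T(u^\eps)$. Hence $\nu(I_T(u)>r)\le CT/r$, and $u$ lies almost surely in the class \eqref{class}. Finally,
\begin{equation*}
\int_{-T}^T\dd t\,\|F^\eps(u^\eps)-F(u)\|\le J^{\eps,0}+5M^2\bigl(I_T(u^\eps)+I_T(u)\bigr)\sup_{|t|\le T}\|u^\eps(t)-u(t)\|,
\end{equation*}
which tends to zero in $\nu$-probability. We can therefore pass to the limit in Duhamel's formula, and $u$ solves \eqref{NLS}.
\end{proof}

\begin{remark}\label{rem:sameflow}
Let $\tilde S_t$ be any almost surely defined flow of solutions of \eqref{NLS} in $C(\R;\mfh)$ that preserves $\nu$, such as the one used to state the theorems of \cite{RS}. Then $\int I_T(\tilde S_{\cdot}\vph)\,\dd\nu=2T\int\|\vph\|_{L^\infty}^4\,\dd\nu<\infty$. Its trajectories thus lie almost surely in the class \eqref{class}, and $\tilde S_t=S_t$ almost surely by uniqueness.
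\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The flows $S^\eps_t$ conserve mass, and hence so does $S_t$. On the ball $\{\cN\le K\}$, the functions $\Theta(\xi^j)$ are bounded and Lipschitz, uniformly on $\Gamma_k$. Therefore
\begin{equation*}
\sup_{\Gamma_k}|\rho^\eps(Q^\eps)-\rho(Q)|\le C_k\|\nu^\eps-\nu\|_{\mathrm{TV}}+C_k\int\dd\nu\,\sup_{|t|\le k}\|S^\eps_t\vph-S_t\vph\| .
\end{equation*}
The integrand is at most $2K^{1/2}$, so the right-hand side tends to zero by \eqref{TV} and Proposition \ref{prop:flow}. By Theorem \ref{thm:C}, it follows that \eqref{double} still holds when $\sup_{\Gamma_k}|\rho^\eps_\tau(Q^\eps_\tau)-\rho(Q)|$ is added to $\Delta_k(\tau,\eps)$. We now choose $\eps_\tau$ as in Section \ref{sec:unbounded}.
\end{proof}

\appendix
\section{The triangle interaction}\label{sec:app}
Appendix A of \cite{RS} concerns the model defined by \eqref{VW} with
\begin{equation*}
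W(x,x',x'')=w(x-x')\,w(x'-x'')\,w(x''-x).
\end{equation*}
Here $w$ is real and even, and is either bounded or the limit in $L^{3/2}(\Lambda)$ of bounded, real, even functions $w^\eps$. The four theorems hold for this model too. Indeed, the proofs of Theorems \ref{thm:A} and \ref{thm:C} use only that $W$ is bounded, real and symmetric. In the unbounded case, \eqref{sigma} holds with $\sigma^\eps=w^\eps(a)\,w^\eps(a-b)\,w^\eps(b)\,\dd a\,\dd b$. Young's inequality
\begin{equation*}
\int\dd a\,\dd b\,|w_1(a)\,w_2(a-b)\,w_3(b)|\le\|w_1\|_{L^{3/2}}\|w_2\|_{L^{3/2}}\|w_3\|_{L^{3/2}}
\end{equation*}
shows that $\sigma^\eps\to\sigma^0$ in total variation and that $\|\sigma^\eps\|_{\mathrm{TV}}\le M^2:=\sup_\eps\|w^\eps\|_{L^{3/2}}^3$. Thus Lemma \ref{lem:nonlinearity} remains valid, and the proofs of Theorems \ref{thm:B} and \ref{thm:D} apply without change.

\end{document}
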